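\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lr}[1]{\langle #1\rangle}
\numberwithin{equation}{section}
\title[Two generators and four relations]
{A presentation with two generators and four relations for the mapping class group of a nonorientable surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We prove that for every $n\ge0$ and all sufficiently large $g$, the mapping class group of the nonorientable surface of genus $g$ with $n$ boundary components has a presentation with two generators and four relations. Neither number can be lowered. For $n\le1$ and every $g\ge7$ we also write down a presentation with four generators and at most $25$ relations.
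\end{abstract}
\maketitle

\section{Introduction}
We write $N_{g,n}$ and $S_{g,n}$ for the compact connected surfaces of genus $g$ with $n$ boundary components, the first nonorientable and the second orientable. The {\it mapping class group} $\M(N_{g,n})$ consists of the isotopy classes of homeomorphisms of $N_{g,n}$ fixing the boundary pointwise. The group $\M(S_{g,n})$ is defined in the same way from orientation preserving homeomorphisms.

Wajnryb's presentation \cite{Waj} of $\M(S_{g,1})$ has a number of relations quadratic in $g$. Korkmaz \cite{K} transformed it into a presentation with two generators and $4g+1$ relations. In the nonorientable case, Paris and Szepietowski \cite{PS} found an explicit finite presentation of $\M(N_{g,n})$ for $n\le1$ and $g+n>3$. Stukow \cite{St3} rewrote it in terms of Dehn twists and one crosscap slide, and Kobayashi and Omori \cite{KO} extended it to all $n$. For fixed $n$, these presentations have a number of generators linear in $g$ and a number of relations quadratic in $g$. Two elements are known to generate $\M(N_{g,0})$, by Altun\"oz, Pamuk and Yildiz \cite{APY} for $g\ge19$ and by Aybak and Ozden \cite{AO} for $g\ge13$. Presentations with boundedly many relations are known for some other families, such as the alternating groups \cite{GKKL}, but we are not aware of any for mapping class groups.

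In this paper we determine the least possible number of relations when the genus is large. We show that {\it for every $n\ge0$ and all $g\ge g_0(n)$, the group $\M(N_{g,n})$ has a presentation with two generators and four relations, and has no presentation with fewer generators or fewer relations} (Theorem \ref{mainA}). The lower bound is immediate from the second homology group, which is known from the work of Wahl \cite{Wahl} and Randal-Williams \cite{RW1,RW2}. Our contribution is the construction. We do not estimate $g_0(n)$, and the exact minimum for smaller genera remains open. For $n\le1$ and every $g\ge7$ we give an explicit presentation with four generators and at most $25$ relations (Theorem \ref{mainB}). As a by-product, each braid group on at least four strands gets a presentation with two generators and three relations.

The main idea is to replace many commutation relations by a single relation, namely their product, from which the factors are recovered one at a time by Lemma \ref{absorb}. This leaves at worst an iterated central extension of the mapping class group, whose kernel is removed by Hopf's formula. That last step is standard in the study of efficient presentations of finite groups; see for instance \cite{CR}.

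The main theorems are stated in Section \ref{sec_pres}, where Theorem \ref{mainB} is also proved. In Section \ref{sec_blocks} we divide the crosscaps into blocks. The two generators are constructed in Section \ref{sec_gens} and the four relations in Section \ref{sec_rels}. Section \ref{sec_proof} shows that these relations suffice.

\section{Preliminaries}
\subsection{Braid relations.}
We set $[s,f]=sfs^{-1}f^{-1}$. We say that $f$ {\it inverts} $s$ if $fsf^{-1}=s^{-1}$, and that $s$ {\it braids with} $t$ if $sts=tst$. A sequence in a group is a {\it chain} if consecutive terms braid and all other pairs of terms commute.

\begin{lemma}\label{absorb}
Suppose that $s$ braids with $t$. If $f$ and $[s,f]$ commute with $t$, then $[s,f]=1$.
\end{lemma}
\begin{proof}
The element $sfs^{-1}$ commutes with $t$. Hence $f$ commutes with $s^{-1}ts=tst^{-1}$. As it commutes with $t$, it commutes with $s$.
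\end{proof}

\begin{lemma}\label{transport}
Let $\sigma_p,\sigma_{p+1},\dots$ be a chain and let $f_p$ commute with $\sigma_i$ for all $i>p$. Define $f_{j+1}=\sigma_jf_j\sigma_j^{-1}$ for $j\ge p$. Then
\begin{itemize}
\item[(1)] $f_j$ commutes with $\sigma_i$ for $i\notin\{j-1,j\}$;
\item[(2)] conjugation by $\sigma_j\sigma_{j+1}$ takes $(f_j,f_{j+1},\sigma_j)$ to $(f_{j+1},f_{j+2},\sigma_{j+1})$.
\end{itemize}
\end{lemma}
\begin{proof}
Conjugation by $\sigma_{j-1}\cdots\sigma_p$ takes $f_p$ to $f_j$, takes $\sigma_{i+1}$ to $\sigma_i$ for $p\le i\le j-2$, and fixes $\sigma_i$ for $i>j$. This gives (1), and (2) follows from (1).
\end{proof}

\subsection{Notation.}
For $n\ge1$ we view $N_{g,n}$ as a disc containing, from left to right, $n-1$ holes and then crosscaps numbered $1,\dots,g$. Let $\M_l$ be the subgroup of $\M(N_{g,n})$ supported on the subdisc containing the holes and the first $l$ crosscaps. It is isomorphic to $\M(N_{l,n})$ by \cite[Theorem 3.6]{St1}.

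We keep the notation and sign conventions of \cite{PS}. Thus $u_i$ is the crosscap transposition exchanging the crosscaps $i$ and $i+1$, $a_i$ is the Dehn twist about the curve through these two crosscaps, and $b$ is the Dehn twist about the curve through the crosscaps $1,2,3,4$. Note that $u_i$ commutes with $\M_{i-1}$. The group acts on $H_1(N_{g,0};\mathbb{R})=\mathbb{R}^g/\lr{(1,\dots,1)}$. Dehn twists act with determinant $1$, while $u_i$ transposes two coordinates.

\subsection{The presentation of Paris and Szepietowski.}
\begin{theorem}[{\cite[Theorems 3.5, 3.6]{PS}}]\label{PSthm}
For $g\ge7$ the group $\M(N_{g,1})$ is generated by $b$ and $a_i,u_i$ for $1\le i<g$, with the following defining relations.
\begin{itemize}
\item[(A1,2)] $a_1,\dots,a_{g-1}$ is a chain.
\item[(A3,4)] $b$ commutes with $a_i$ for $i\ne4$ and braids with $a_4$.
\item[(A5)] $(a_2a_3a_4b)^{10}=(a_1a_2a_3a_4b)^6$.
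\item[(A6)] $(a_2\cdots a_6b)^{12}=(a_1\cdots a_6b)^9$.
\item[(A9)] For even $g$, one further relation between $b$ and the $a_i$, namely (A9a) of \cite{PS} with the auxiliary generators $b_j$ eliminated.
\item[(B1,2)] $u_1,\dots,u_{g-1}$ is a chain.
\item[(C1)] $[a_1,u_i]=1$ for $i\ge3$.
\item[(C2)] $a_iu_{i+1}u_i=u_{i+1}u_ia_{i+1}$ for $i\le g-2$.
\item[(C3)] $a_{i+1}u_iu_{i+1}=u_iu_{i+1}a_i$ for $i\le g-2$.
\item[(C4)] $a_1u_1a_1=u_1$.
\item[(C5)] $u_2a_1a_2u_1=a_1a_2$.
\item[(C6)] $(u_3b)^2=(a_1a_2a_3)^2(u_1u_2u_3)^2$.
\item[(C7)] $[u_5,b]=1$.
\item[(C8)] $a_4u_4(a_4a_3a_2a_1u_1u_2u_3u_4)b=ba_4u_4$.
\end{itemize}
The group $\M(N_{g,0})$ is obtained by adding three relations.
\begin{itemize}
\item[(B3)] $(u_1\cdots u_{g-1})^g=1$.
\item[(B4a)] $(u_{g-1}\cdots u_1)(u_1\cdots u_{g-1})=1$.
\item[(D)] $a_2\cdots a_{g-1}u_{g-1}\cdots u_2$ inverts $a_1$.
\end{itemize}
\end{theorem}
The left hand side of (B3) is the boundary twist, so it is central in $\M(N_{g,1})$. All relations of $\M(N_{g,1})$ hold in $\M(N_{g,n})$, because the crosscaps lie in a subsurface $N_{g,1}$. We will use the element
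\[r=a_1\cdots a_{g-1}u_{g-1}\cdots u_1.\]
By the relations (E3, E4) of \cite{PS},
\begin{equation}\label{refl}
ra_ir^{-1}=a_i,\qquad ru_ir^{-1}=u_i^{-1}\qquad\textrm{for }i\ge2.
\end{equation}
In $\M(N_{g,0})$ this holds also for $i=1$, by (E3a, E4a) of \cite{PS}.

\begin{lemma}\label{closed}
Let $K$ be the normal closure of $[r,a_1]$ and $ru_1r^{-1}u_1$ in $\M(N_{g,1})$. Then the epimorphism $\M(N_{g,1})/K\to\M(N_{g,0})$ has central kernel.
\end{lemma}
\begin{proof}
We work modulo $K$. The relation (D) follows from $[r,a_1]=1$ and (C4). Since $r$ commutes with all $a_i$, it commutes with $u_{g-1}\cdots u_1$. It also inverts every $u_i$, so $u_{g-1}\cdots u_1=u_{g-1}^{-1}\cdots u_1^{-1}$, which is (B4a). Hence the kernel is generated by the boundary twist.
\end{proof}

\subsection{Normal generators.}
The subgroup $\T_l$ of $\M_l$ generated by all Dehn twists has index two \cite{St2}. It is therefore the kernel of the determinant.

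\begin{lemma}\label{normal}
Let $l\ge9$. A normal subgroup of $\M_l$ containing $[a_i,a_{i+1}]$ for some $i$ contains $\T_l$. In particular, $\T_l$ is the commutator subgroup of $\M_l$, and $\M_l$ is the normal closure of $u_{l-1}$.
\end{lemma}
\begin{proof}
Two elements which both commute and braid are equal. So in the quotient $b$ and all the $a_i$ coincide, and (A5, A6) give $a_1^{10}=a_1^9=1$. Thus $a_1$ dies, and with it every twist about a nonseparating curve with nonorientable complement.

Now let $\gamma$ be any two-sided curve. As $l\ge9$, its complement contains a copy of $S_{2,1}$, so $\gamma$ lies in a subsurface $S_{2,2}$. The twist about $\gamma$ is a product of twists about nonseparating curves of this subsurface. Each such curve meets some two-sided curve exactly once, so its complement in $N_{l,n}$ is connected and nonorientable. This proves the first assertion.

Finally, killing $u_{l-1}$ kills every $u_i$, and then (C2) gives $a_1=a_2$.
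\end{proof}

\begin{rem}\label{conjgen}
Suppose that a finitely generated group $\lr{H,t}$, where $H$ is a subgroup, is the normal closure of $t$. Then it is generated by finitely many elements $ftf^{-1}$ with $f\in H$. Indeed, the subgroup generated by all such elements contains $t$ and is normalised by $H$, so it is normal.
\end{rem}

\subsection{Stabilisation.}
The groups $\M_l$ are finitely presented \cite{KO}. The next theorem combines the computation of the stable homology in \cite[Section 1]{RW1} with Wahl's stability theorem \cite{Wahl}, in the range given in \cite[Section 1.4]{RW2}.

\begin{theorem}\label{homology}
For $g\ge9$ and $n\ge0$ we have $H_1(\M(N_{g,n}))\cong\Z_2$ and $H_2(\M(N_{g,n}))\cong\Z_2^2$. The maps $\M_l\to\M_g$ for $9\le l\le g$ and the map $\M(N_{g,1})\to\M(N_{g,0})$ induce isomorphisms on $H_2$.
\end{theorem}

\begin{prop}\label{stab}
For each $n\ge1$ there is $k_0\ge9$ such that, for $l\ge k_0-1$, the group $\M_{l+1}$ is obtained from $\M_l$ by adding the generator $u_l$ and the relations saying that $u_l$ commutes with $\M_{l-1}$ and braids with $u_{l-1}$.
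\end{prop}
\begin{proof}
Consider the complex of destabilisations of $N_{l+1,n}$ by M\"obius bands. Its $p$-simplices are the isotopy classes of embeddings of $N_{p+1,1}$ as a boundary connected summand, at a marked interval of the outer boundary, with nonorientable complement. Its $2$-skeleton $\mathcal{W}$ is simply connected for large $l$, by \cite[Theorem A.2]{RW2} in the form given in \cite[Lemma 5.28]{RWW}. We apply Brown's method \cite{Br}.

For $p\le2$ the group $\M_{l+1}$ is transitive on the $p$-simplices, with stabiliser $\M_{l-p}$. Put $t=u_l$ and $u=u_{l-1}$. In terms of cosets, the edge $f\M_{l-1}$ joins $f\M_l$ to $ft\M_l$, and the triangle $f\M_{l-2}$ has the sides $f\M_{l-1}$, $fu\M_{l-1}$ and $ftu\M_{l-1}$.

Let $\widehat{\M}$ be the group with the stated presentation. It maps onto $\M_{l+1}$ because $\mathcal{W}$ is connected. The same formulas define a connected $2$-complex on cosets in $\widehat{\M}$: the edges are well defined because $t$ commutes with $\M_{l-1}$, and the triangles close up because $tut=utu$. The kernel of $\widehat{\M}\to\M_{l+1}$ acts freely on this complex with quotient $\mathcal{W}$, so it is trivial.
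\end{proof}

\section{Presentations}\label{sec_pres}
\subsection{Three relations for a chain.}\label{ss_chain}
Fix $m\ge4$ and $\varepsilon\in\{1,-1\}$. Let $F$ be the free group on two letters $X_{m-1}$ and $D_{m-1}$. For $j=m-1,\dots,1$ define
\[X_{j-1}=D_jX_j^{\varepsilon}D_j^{-1},\qquad D_{j-1}=X_j^{-1}D_j,\qquad F_j=\lr{X_j,D_j}.\]
The subgroups $F_j$ increase with $j$. There is a homomorphism $F\to\{1,-1\}$ sending every $X_j$ to $1$ and every $D_j$ to $\varepsilon$. We denote by $F_j^+$ the intersection of its kernel with $F_j$.

\begin{prop}\label{chain}
Let $1\le l\le m-3$ and $\omega\in F_{l+1}^+$. The relations
\begin{itemize}
\item[(R1)] $X_{m-1}X_{m-2}X_{m-1}=X_{m-2}X_{m-1}X_{m-2}$,
\item[(R2)] $[X_{m-1},X_{m-3}]=1$,
\item[(R3)] $[X_{m-2},X_{m-4}][X_{m-3},X_{m-5}]\cdots[X_{l+2},X_l]\,\omega=1$
\end{itemize}
imply that $\omega=1$, that $X_l,\dots,X_{m-1}$ is a chain, and that for $j\ge l+2$ the elements of $F_{j-2}^+$ commute with $X_j$, while the other elements of $F_{j-2}$ invert it.
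\end{prop}
\begin{proof}
We show by descending induction on $j\ge l+2$ that $X_j$ braids with $X_{j-1}$ and commutes with $X_{j-2}$. For $j=m-1$ this is (R1, R2). Suppose that it holds for $j$ and all larger indices. Then
\[D_{j-2}X_j^\varepsilon D_{j-2}^{-1}=X_{j-1}^{-1}X_j^{-1}X_{j-1}X_jX_{j-1}=X_j,\]
so $F_{j-2}$ acts on $X_j$ as stated. Moreover,
\[D_jX_j^\varepsilon D_j^{-1}=X_{j-1},\qquad D_jX_{j-1}^\varepsilon D_j^{-1}=X_jX_{j-2}X_j^{-1}=X_{j-2},\]
so $X_{j-1}$ braids with $X_{j-2}$.

Suppose that $j>l+2$. The factors of (R3) to the left of $[X_{j-1},X_{j-3}]$ are already known to be trivial, and those to its right lie in $F_{j-2}^+$. Hence $[X_{j-1},X_{j-3}]$ commutes with $X_j$. So does $X_{j-3}$, and Lemma \ref{absorb} gives $[X_{j-1},X_{j-3}]=1$. This completes the induction, and (R3) now reads $\omega=1$.
\end{proof}

\begin{cor}\label{braid}
For $m\ge4$ the braid group on $m$ strands has a presentation with generators $X_{m-1},D_{m-1}$ and relations (R1--R3), where $\varepsilon=1$, $l=1$ and $\omega=D_0$.
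\end{cor}
\begin{proof}
By Proposition \ref{chain}, $X_1,\dots,X_{m-1}$ is a chain and $D_{m-1}=X_{m-1}\cdots X_1$. So $\sigma_j\mapsto X_j$ defines an epimorphism from the braid group. Its inverse is given by $X_{m-1}\mapsto\sigma_{m-1}$ and $D_{m-1}\mapsto\sigma_{m-1}\cdots\sigma_1$.
\end{proof}

\subsection{Main theorems.}
\begin{theorem}\label{mainA}
Let $n\ge0$.
\begin{itemize}
\item[(1)] There is $g_0(n)$ such that, for every $g\ge g_0(n)$, the group $\M(N_{g,n})$ has a presentation with two generators and four relations.
\item[(2)] If $g\ge9$, then every finite presentation of $\M(N_{g,n})$ has $\nu\ge2$ generators and at least $\nu+2$ relations.
\end{itemize}
In particular, $\M(N_{g,n})$ has deficiency $-2$ for large $g$.
\end{theorem}

\begin{theorem}\label{mainB}
For $g\ge7$ the group $\M(N_{g,1})$ has a presentation with generators $X_{g-1},D_{g-1},a_1,b$ and the following $21$ relations, together with (A9) if $g$ is even. Here $u_j$ stands for the word $X_j$, with $m=g$ and $\varepsilon=1$, and $a_2,\dots,a_{g-1}$ are the words defined by (C3).
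\begin{itemize}
\item[(i)] The three relations of Corollary \ref{braid}.
\item[(ii)] $[a_1,u_3]=[a_1,u_3\cdots u_{g-1}]=[b,u_5]=[b,u_5\cdots u_{g-1}]=1$.
\item[(iii)] $[a_1,a_3]=1$, $a_1a_2a_1=a_2a_1a_2$, $a_4ba_4=ba_4b$, and $[b,a_i]=1$ for $i=1,2,3,5$.
\item[(iv)] (A5), (A6), (C4), (C5), (C6), (C8), and (C2) for $i=1$.
\end{itemize}
Adding (B3), (B4a) and (D) gives a presentation of $\M(N_{g,0})$.
\end{theorem}
\begin{proof}
We recover the remaining relations of Theorem \ref{PSthm}. By (i) the $u_j$ form a chain and $D_{g-1}=u_{g-1}\cdots u_1$. The group $\lr{u_i,\dots,u_{g-1}}$ is generated by $u_i$ and $u_i\cdots u_{g-1}$. Hence (ii) gives (C1), and also $[b,u_i]=1$ for $i\ge5$.

Conjugating (C1) by $(u_{i-1}u_i)\cdots(u_1u_2)$ shows that $a_i$ commutes with $u_j$ for $|i-j|>1$. It follows that conjugation by $u_p\cdots u_{g-1}$ takes $a_i,u_i$ to $a_{i+1},u_{i+1}$ for $p\le i\le g-2$. Taking $p=5$ we get $[b,a_i]=1$ for $i\ge5$. Taking $p=3$ we get $[a_1,a_i]=1$ for $i\ge3$. Taking $p=1$ we then get all of (A1,2) and (C2).
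\end{proof}

\begin{proof}[Proof of Theorem \ref{mainA}(2)]
The group is not cyclic, so $\nu\ge2$. For any group $E/R$ with $E$ free, Hopf's formula gives an exact sequence
\begin{equation}\label{hopf}
0\to H_2(E/R)\to R/[E,R]\to E^{ab}\to H_1(E/R)\to0.
\end{equation}
In our case $R/[E,R]\cong\Z_2^2\oplus\Z^\nu$ by Theorem \ref{homology}, and this group is generated by the classes of the relators.
\end{proof}

\begin{rem}
The dependence of $g_0$ on $n$ is necessary. Each mapping class $f$ fixes the boundary classes in $H_1(N_{g,n};\Z_2)$, so the image of $f-1$ has dimension at most $g$. Pushing the boundary components shows that these images together span a space containing all boundary classes. Hence two generators can suffice only if $2g\ge n-1$.
\end{rem}

The rest of the paper proves Theorem \ref{mainA}(1).

\section{Blocks}\label{sec_blocks}
In Sections \ref{sec_blocks} and \ref{sec_gens} we assume $n\ge1$ and set $G=\M(N_{g,n})$. By Proposition \ref{stab}, Lemma \ref{normal} and Remark \ref{conjgen}, the group $\M_{k_0}$ is generated by finitely many elements $s_1,\dots,s_d$ of the form $fu_{k_0-1}f^{-1}$ with $f\in\M_{k_0-1}$. Each $s_j$ braids with $u_{k_0}$. Put $q=2d+2$ and $h=q+3$, so that $h$ is odd, and write
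\[g=k+mh,\qquad k_0+q\le k<k_0+q+h.\]
Thus $h$ depends only on $n$, and $k$ takes finitely many values. We assume $m\ge10$.

For $1\le j\le m$ the {\it block} $Y_j$ consists of the crosscaps $k+(j-1)h+1,\dots,k+jh$. We set $G_j=\M_{k+jh}$. The element
\[\beta(l,p)=(u_{l+p}\cdots u_{l+1})(u_{l+p+1}\cdots u_{l+2})\cdots(u_{l+2p-1}\cdots u_{l+p})\]
is the positive permutation braid exchanging the crosscaps $l+1,\dots,l+p$ with the next $p$ crosscaps. Its permutation is an involution, so the same word read backwards also represents $\beta(l,p)$. Let
\[x_j=\beta(k+(j-1)h,h)\qquad\textrm{for }1\le j<m\]
be the braid exchanging $Y_j$ and $Y_{j+1}$. The $x_j$ form a chain, and $x_j$ commutes with $G_{j-1}$. Since $h$ is odd, $x_j$ has determinant $-1$. By \eqref{refl} and the symmetry just noted, $r$ inverts every $x_j$.

For $f\in G_1$ we define $f(1)=f$ and $f(j+1)=x_jf(j)x_j^{-1}$. Let $B=\lr{u_{k+1},\dots,u_{k+h-1}}$. For $v\in B$, the element $v(j)$ is the copy of $v$ in the block $Y_j$. Conjugation by $x_j$ exchanges $v(j)$ with $v(j+1)$ and fixes the other copies.

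\begin{lemma}\label{blockgen}
We have $G_{j+1}=\lr{G_j,x_j}$ for $j\ge1$. The group $G_5$ is generated by finitely many elements $fx_4f^{-1}$ with $f\in G_4$.
\end{lemma}
\begin{proof}
Let $l=k+(j-1)h$. The group $\lr{G_j,x_j}$ contains the transpositions within $Y_{j+1}$. It also contains $u_{l+h}$, because
\begin{align*}
x_ju_lx_j^{-1}&=(u_{l+h}\cdots u_{l+1})u_l(u_{l+h}\cdots u_{l+1})^{-1}\\
&=(u_{l+h-1}\cdots u_l)^{-1}u_{l+h}(u_{l+h-1}\cdots u_l).
\end{align*}
So it equals $G_{j+1}$ by Proposition \ref{stab}.

If $a_i$ and $a_{i+1}$ are supported in $Y_4$, then $x_4a_ix_4^{-1}$ commutes with $a_{i+1}$. By Lemma \ref{normal}, the normal closure of $x_4$ in $G_5$ contains the twist subgroup. As $x_4$ has determinant $-1$, this normal closure is $G_5$, and Remark \ref{conjgen} applies.
\end{proof}

The next lemma says that, apart from braid and commutation relations, all relations of $G$ already occur in $G_9$.

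\begin{lemma}\label{local}
Let $\varphi\colon G_9\to\Lambda$ be a homomorphism and let $\xi_6,\dots,\xi_{m-1}$ be a chain in $\Lambda$. Suppose that $\xi_j=\varphi(x_j)$ for $j=6,7,8$, and that $\xi_j$ commutes with $\varphi(G_7)$ for $j\ge8$. Then $\varphi$ extends to a homomorphism $G\to\Lambda$ taking $x_j$ to $\xi_j$ for all $j\ge6$.
\end{lemma}
\begin{proof}
Let $H\subset G_7$ be generated by the $u_i$ with $k+5h<i<k+7h$, that is, by the transpositions within $Y_6\cup Y_7$. Set $\theta=\xi_6\cdots\xi_{m-1}$. For $0\le t\le m-7$ and $v\in H$ define $\varphi_t(v)=\theta^t\varphi(v)\theta^{-t}$. By induction on $t$,
\[\theta^t=\gamma_t(\xi_8\cdots\xi_{m-1})^t,\qquad\textrm{where }\gamma_t=(\xi_{5+t}\xi_{6+t})\cdots(\xi_6\xi_7).\]
Hence $\varphi_t(v)=\gamma_t\varphi(v)\gamma_t^{-1}$. For $t\le2$ this can be computed in $G_9$, and we find $\varphi_t(u_i)=\varphi(u_{i+th})$. In particular, $\varphi_2(H)$ commutes with $\varphi(G_7)$. Since $\gamma_t\in\lr{\xi_8,\dots,\xi_{m-1}}\gamma_2$ for $t\ge2$,
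\begin{equation}\label{far}
\varphi_t(H)\textrm{ commutes with }\varphi(G_7)\textrm{ for all }t\ge2.
\end{equation}

For $u_i\in H$ put $U_{i+th}=\varphi_t(u_i)$. This is unambiguous because $\varphi_1(u_i)=\varphi(u_{i+h})$. It defines $U_i$ for $k+5h<i<g$, and $U_i=\varphi(u_i)$ whenever $u_i\in G_9$. We claim that the $U_i$ form a chain. Take two of them, lying in $\varphi_t(H)$ and $\varphi_{t'}(H)$ with $t\le t'$. After conjugating by $\theta^{-t}$ we may assume $t=0$. If $t'\le1$, the required relation holds in $G_9$. Otherwise it follows from \eqref{far}.

Let $i\ge k+9h$. The group $\M_{i-1}$ is generated by $G_7$ and $u_{k+7h},\dots,u_{i-2}$, and $U_i$ commutes with $\varphi(G_7)$ by \eqref{far}. Proposition \ref{stab} therefore lets us extend $\varphi$ successively by $u_i\mapsto U_i$. The extension takes $x_j$ to $\varphi_{j-6}(x_6)=\xi_j$.
\end{proof}

\section{The two generators}\label{sec_gens}
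The generators will be $x_{m-1}$ and $x_{m-1}\cdots x_1z$, with $z$ as follows.

\begin{prop}\label{zprop}
There is $z\in G$ such that
\begin{itemize}
\item[(1)] $z$ inverts $x_j$ for $j\ge2$;
\item[(2)] $z=f_0\,w(1)w(2)\cdots w(m)$ for some $f_0,w\in G_1$;
\item[(3)] the group $P=\lr{x_1,x_2,x_3,z}$ contains $G_4$.
\end{itemize}
\end{prop}
\begin{proof}
{\bf Step 1: definition of $z$.}
Let $\kappa=k-q$. For $1\le j\le d$ put
\[s_j'=(u_{\kappa+2j}\cdots u_{k_0})s_j(u_{\kappa+2j}\cdots u_{k_0})^{-1}\in G_0.\]
By Lemma \ref{transport}, $s_j'$ braids with $u_{\kappa+2j+1}$, and it commutes with $u_i$ for all $i\ge k_0$ other than $\kappa+2j$ and $\kappa+2j+1$. Define
\begin{gather*}
\chi=u_\kappa u_{\kappa-1}\cdots u_{k_0}\,s_1'\cdots s_d',\qquad c=\beta(\kappa,q),\qquad e=u_{k+h-1},\\
\psi=u_{k+h-1}\cdots u_{k+1},\qquad\Psi=\psi(1)\cdots\psi(m),\\
z_1=\chi\Psi r,\qquad z=ce\,z_1.
\end{gather*}
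Both $\chi\in G_0$ and $\Psi$ commute with all $x_j$, so $z_1$ inverts all $x_j$. As $ce\in G_1$, we obtain (1).

\medskip
\noindent{\bf Step 2: proof of (2).}
Let $\eta_2=a_1u_1$ and $\eta_{i+1}=u_i\eta_iu_i^{-1}$ for $i\ge2$. By (B1,2) and (C3),
\[\eta_{i+1}=(u_{i-1}\cdots u_1)^{-1}a_iu_i(u_{i-1}\cdots u_1),\]
and hence $r=\eta_2\eta_3\cdots\eta_g$. By Lemma \ref{transport}, $\eta_i$ commutes with $u_l$ for all $l\ge2$ other than $i-1$ and $i$. It follows that $x_j\eta_ix_j^{-1}=\eta_{i+h}$ for $i\in Y_j$, and that $\psi(j)$ commutes with $\eta_i$ for $i\notin Y_j$. So (2) holds with $w=\psi\,\eta_{k+1}\cdots\eta_{k+h}$ and $f_0=ce\chi\,\eta_2\cdots\eta_k$.

\medskip
\noindent{\bf Step 3: elements of $P$ supported in the blocks.}
The $e(i)$ commute with each other and with $c$. They are permuted by the $x_j$, so they commute with every $c(j)$. We have
\[x_j\,c(j)e(j)z_1\,x_j=c(j+1)e(j+1)z_1.\]
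Thus $c(j)e(j)z_1\in P$ for $j\le4$, and
\begin{equation}\label{diff}
c(i)c(j)^{-1}\,e(i)e(j)^{-1}\in P\qquad\textrm{for }1\le i,j\le4.
\end{equation}

Regard the crosscaps $\kappa+1,\dots,k$ as one thick strand, numbered $0$, and the first $q$ crosscaps of $Y_j$ as a thick strand numbered $j$. Then $c(j)$ is the band generator $y_{0j}$ exchanging the thick strands $0$ and $j$, where all bands pass on the same side of the intermediate crosscaps. The band generators satisfy $y_{jl}y_{ij}=y_{il}y_{jl}=y_{ij}y_{il}$ for $i<j<l$, and disjoint bands commute \cite{BKL}. Therefore
\[y_{04}^{-1}y_{03}y_{02}^{-1}y_{04}=y_{34}y_{24}^{-1}=y_{24}^{-1}y_{23}=y_{02}y_{04}^{-1}y_{03}y_{02}^{-1},\]
and this element commutes with $y_{01}$. In other words,
\[c(1)c(4)^{-1}\cdot c(3)c(2)^{-1}\cdot c(4)c(1)^{-1}=c(2)c(4)^{-1}\cdot c(3)c(2)^{-1}.\]
Replace each of the five factors by the corresponding element \eqref{diff}. The left hand side is multiplied by $e(3)e(2)^{-1}$ and the right hand side by $e(3)e(4)^{-1}$. Hence $e(2)e(4)^{-1}\in P$.

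For $j\ge2$ and $k<i\le k+h-2$, conjugation by $z$ takes $u_{i+1}(j)$ to $u_i(j)^{-1}$. Conjugating $e(2)e(4)^{-1}$ by powers of $z$, and then by elements of $\lr{x_1,x_2,x_3}$, we get
\begin{equation}\label{inblock}
u_i(1)u_i(3)^{-1}\in P\qquad\textrm{for }k<i<k+h.
\end{equation}

\medskip
\noindent{\bf Step 4: an auxiliary group.}
We use a commutator device going back to \cite{NN}. Let
\[Q=\{f\in G_2\mid f\,v(3)\in P\textrm{ for some }v\in B\}.\]
This is a subgroup of $G_2$. It contains $x_1$, and it contains $B$ by \eqref{inblock}. If $fv(3)$ and $f'v'(3)$ lie in $P$, then so does $f'v'(4)$, and $[fv(3),f'v'(4)]=[f,f']$. Thus $[Q,Q]\subset P$. Since $z$ normalises the copy of $B$ in $Y_3$,
\begin{equation}\label{Qz}
\textrm{if }f\in Q\textrm{ and }zfz^{-1}\in G_2,\textrm{ then }zfz^{-1}\in Q.
\end{equation}

For $k<i\le k+q$ we have $zu_{i+1}^{-1}z^{-1}=(ec)u_i(ec)^{-1}$. As $e\in Q$, it follows that $cu_ic^{-1}\in Q$. For $i<k+q$ this element is $u_{i-q}$. For $i=k+q$ it is
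\[(u_k\cdots u_{k+q-1})u_{k+q}(u_k\cdots u_{k+q-1})^{-1}=(u_{k+1}\cdots u_{k+q})^{-1}u_k(u_{k+1}\cdots u_{k+q}).\]
Hence $u_i\in Q$ for $\kappa<i<k+h$. In particular $c\in Q$.

\medskip
\noindent{\bf Step 5: proof of (3).}
Let $\chi_1,\chi_2,\dots$ be the factors $u_\kappa,\dots,u_{k_0},s_1',\dots,s_d'$ of $\chi$, in this order. Put $t_l=u_{i+1}$ if $\chi_l$ is the factor $u_i$, and $t_l=u_{\kappa+2j+1}$ if it is the factor $s_j'$. Then $t_l$ braids with $\chi_l$ and commutes with all later factors. It lies in $G_0$, so it also commutes with $\Psi$.

We show by induction that $\chi_l\in Q$. The element $t_l$ lies in $Q$, either by Step 4 or because it is $\chi_{l-1}$. With $\gamma=ce\chi_1\cdots\chi_{l-1}\in Q$ we have
\[zt_l^{-1}z^{-1}=\gamma\,\chi_lt_l\chi_l^{-1}\,\gamma^{-1}=\gamma\,t_l^{-1}\chi_lt_l\,\gamma^{-1},\]
and so $\chi_l\in Q$ by \eqref{Qz}.

Thus $Q$ contains $u_{k_0},\dots,u_{k+h-1}$ and $s_1,\dots,s_d$, which generate $G_1$. By Lemma \ref{blockgen}, $Q=G_2$. So $P$ contains $[G_2,G_2]$, which has index two in $G_2$ and does not contain $x_1$. Hence $G_2\subset P$, and $G_4\subset P$ by Lemma \ref{blockgen}.
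\end{proof}

From now on we use the notation of Subsection \ref{ss_chain} with $\varepsilon=-1$. Define $\pi\colon F\to G$ by $\pi(X_{m-1})=x_{m-1}$ and $\pi(D_{m-1})=x_{m-1}\cdots x_1z$. By Proposition \ref{zprop}(1) and descending induction,
\[\pi(X_j)=x_j,\qquad\pi(D_j)=x_j\cdots x_1z\qquad\textrm{for }1\le j<m.\]
Thus $\pi(F_3)=P\supset G_4$, and $\pi$ is onto by Lemma \ref{blockgen}. The image of an element of $F_3\setminus F_3^+$ inverts $x_{m-1}$, which has infinite order, whereas $G_4$ commutes with $x_{m-1}$. Hence
\begin{equation}\label{even}
G_4\subset\pi(F_3^+).
\end{equation}

\section{The four relations}\label{sec_rels}
Now let $n\ge0$ and $\M=\M(N_{g,n})$. If $n\ge1$, then $G=\M$. If $n=0$, we apply the preceding two sections to $G=\M(N_{g,1})$. In both cases let $R$ be the kernel of the epimorphism $F\stackrel{\pi}{\to}G\to\M$.

\subsection{The relations (R1--R3).}
We take the relations of Proposition \ref{chain} with $l=3$, and it remains to choose $\omega$. We identify $H_2(\M)\cong\Z_2^2$ with $(R\cap[F,F])/[F,R]$.

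\begin{lemma}\label{omega}
There is $\omega\in R\cap[F_3,F_3]$ such that the classes of the relators (R2) and (R3) generate $H_2(\M)$.
\end{lemma}
\begin{proof}
The class of (R2) is that of the torus given by the commuting pair $x_{m-1},x_{m-3}$. Consider the flat bundle over this torus with fibre $H_1(N_{g,0};\mathbb{R})$. Each of the two elements acts as a product of $h$ transpositions of coordinates, and all these transpositions are disjoint. So the total Stiefel--Whitney class of the bundle is $(1+\alpha_1)^h(1+\alpha_2)^h$, where $\alpha_1,\alpha_2$ is the standard basis of the first mod $2$ cohomology of the torus. Since $h$ is odd, $w_2=\alpha_1\alpha_2\ne0$. Hence the class of (R2) is nonzero.

The free group $F_3\cap\pi^{-1}(G_4)$ maps onto $G_4$, and $H_2(G_4)\to H_2(\M)$ is onto by Theorem \ref{homology}. By the naturality of Hopf's formula, every class in $H_2(\M)$ has a representative in $R\cap[F_3,F_3]$. We can therefore choose $\omega$ so that (R3) has any prescribed class.
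\end{proof}

\subsection{The relation (R4).}
By Lemma \ref{blockgen} and \eqref{even}, there is a finite set $S$ of elements $fX_4f^{-1}$ with $f\in F_3^+$ such that $\pi(S)$ generates $G_5$. Choose a finite presentation of $G_9$ on the generators $\pi(S)\cup\{x_5,\dots,x_8\}$. Let $\cR$ be the set of its relators, read as words in $S\cup\{X_5,\dots,X_8\}$.

If $n=0$, we add two more elements to $\cR$. The elements $\Psi r=(ce\chi)^{-1}z$, $a_1$ and $u_1$ lie in $P$, so they have lifts $V,A,U\in F_3$. We add $[V,A]$ and $VUV^{-1}U$. Their images in $G$ are $[r,a_1]$ and $ru_1r^{-1}u_1$, because $r^{-1}\Psi r$ is a word in the $u_i$ with $i>k$ and so commutes with $a_1$ and $u_1$.

In all cases $\cR\subset R\cap F_8^+$. For each $\rho\in\cR$ in turn, list the commutators
\[[X_9,\rho],\ [X_8,\rho],\ \dots,\ [X_5,\rho],\quad\textrm{and then }[s,\rho]\textrm{ for }s\in S.\]
Call the whole list $C_1,\dots,C_N$. Its length $N=|\cR|(|S|+5)$ is determined by choices made in the groups $G_5$ and $G_9$, which depend only on $n$ and $k$. So $N$ is bounded independently of $m$, and we define $g_0(n)$ so that
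\[m\ge N+11\qquad\textrm{whenever }g\ge g_0(n).\]

Set $p_t=j+1$ if $C_t$ is listed as $[X_j,\rho]$, and $p_t=5$ if it is listed as $[s,\rho]$ with $s\in S$. Define
\[\widetilde{C}_t=(X_{m-2-t}\cdots X_{p_t})\,C_t\,(X_{m-2-t}\cdots X_{p_t})^{-1},\qquad\Omega=\widetilde{C}_1\widetilde{C}_2\cdots\widetilde{C}_N.\]
Here the indices in the conjugating word decrease, and the word is empty if $p_t=m-1-t$. We have $\Omega\in R$. Since $C_t\in F_9^+$ and $m-2-t\ge9$,
\begin{equation}\label{level}
\widetilde{C}_t\in F^+_{m-2-t}.
\end{equation}

By Proposition \ref{zprop}(2), $\pi(D_4)=f_1\,w(5)\cdots w(m)$ for some $f_1\in G_5$. Choose $W_0,W_5\in\lr{S}$ with $\pi(W_0)=f_1$ and $\pi(W_5)=w(5)$. Put $W_{j+1}=X_jW_jX_j^{-1}$ for $j\ge5$, and
\[W=W_0W_5W_6\cdots W_m.\]
Then $\pi(W)=\pi(D_4)$. Our last relation is
\begin{itemize}
\item[(R4)] $D_4=W\Omega$.
\end{itemize}

The relations (R1--R4) hold in $\M$. We denote by $R_0\subset R$ the normal closure of the four relators.

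\begin{lemma}\label{span}
$R=R_0[F,R]$.
\end{lemma}
\begin{proof}
We use the sequence \eqref{hopf}. In $F^{ab}=\Z^2$, with basis $X_{m-1},D_{m-1}$, each $X_j$ has class $(\pm1,0)$, and the signs alternate because $\varepsilon=-1$. So the relator (R1) has class $(\pm2,0)$. The relator (R4) has second coordinate $\pm1$, because $W\Omega$ is a product of conjugates of the $X_j^{\pm1}$. These two classes span a subgroup of index two, which must be the whole image of $R$ since $H_1(\M)\cong\Z_2$. The relators (R2, R3) generate $H_2(\M)$ by Lemma \ref{omega}.
\end{proof}

\section{Proof of Theorem \ref{mainA}(1)}\label{sec_proof}
We have to show that $R=R_0$. In Steps 1 and 2 we calculate in $\Gamma=F/R_0$. By Proposition \ref{chain}, $X_3,\dots,X_{m-1}$ is a chain in $\Gamma$, the element $D_4$ inverts $X_j$ for $j\ge6$, and
\begin{equation}\label{comm}
X_j\textrm{ commutes with }F^+_{j-2}\textrm{ for }j\ge5.
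\end{equation}
In particular, every $s\in S$ braids with $X_5$ and commutes with $X_j$ for $j\ge6$.

\medskip
\noindent{\bf Step 1: $\Omega$ commutes with $X_j$ for all $j\ge6$.}
Let $6\le j\le m-1$. By Lemma \ref{transport}(1), all factors of $W$ other than $W_j$ and $W_{j+1}$ commute with $X_j$. So $W$ inverts $X_j$ if and only if $W_jW_{j+1}$ does. By Lemma \ref{transport}(2), the latter condition does not depend on $j$.

By \eqref{level} and \eqref{comm}, $\Omega$ commutes with $X_{m-1}$. Hence $W=D_4\Omega^{-1}$ inverts $X_{m-1}$, and therefore it inverts every $X_j$ with $j\ge6$. It follows that $\Omega=W^{-1}D_4$ commutes with all of them.

\medskip
\noindent{\bf Step 2: the elements of $\cR$ are central in $\Gamma$.}
We prove by induction on $t$ that $C_t=1$. Assume $C_1=\dots=C_{t-1}=1$, and write $C_t=[s,\rho]$ and $p=p_t$, where $s\in S\cup\{X_5,\dots,X_9\}$.

The element $s$ braids with $X_p$ and commutes with $X_i$ for $i>p$. The element $\rho$ commutes with $X_i$ for all $i\ge p$. For $i\ge10$ this is \eqref{comm}, and for $p\le i\le9$ the commutator $[X_i,\rho]$ occurs earlier in the list. So $C_t$ commutes with $X_i$ for $i>p$. By Lemma \ref{transport}(2), the pair $(\widetilde{C}_t,X_{m-1-t})$ is conjugate to the pair $(C_t,X_p)$.

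We now have $\Omega=\widetilde{C}_t\widetilde{C}_{t+1}\cdots\widetilde{C}_N$. The element $X_{m-1-t}$ commutes with $\Omega$ by Step 1, and with $\widetilde{C}_{t+1},\dots,\widetilde{C}_N$ by \eqref{level} and \eqref{comm}. Hence it commutes with $\widetilde{C}_t$. Thus $C_t$ commutes with $X_p$, and Lemma \ref{absorb} gives $C_t=1$.

It follows that $\Omega=1$ and $D_4=W$. Since $D_{m-1}=X_{m-1}\cdots X_5D_4$, the group $\Gamma$ is generated by $S$ and $X_5,\dots,X_{m-1}$. Each $\rho\in\cR$ commutes with all these generators.

\medskip
\noindent{\bf Step 3: $[F,[F,R]]\subset R_0$.}
Let $Z$ be the central subgroup of $\Gamma$ generated by $\cR$. By the choice of $\cR$, there is a homomorphism $\varphi\colon G_9\to\Gamma/Z$ with $\varphi(\pi(s))=sZ$ for $s\in S\cup\{X_5,\dots,X_8\}$. The group $\varphi(G_7)$ is generated by the images of $S$, $X_5$ and $X_6$, so it commutes with $X_jZ$ for $j\ge8$. By Lemma \ref{local}, $\varphi$ extends to $G$ with $\varphi(x_j)=X_jZ$ for all $j\ge5$.

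The composition $\varphi\circ\pi$ agrees with the projection $F\to\Gamma/Z$ on $S$ and on $X_5,\dots,X_{m-1}$, and hence on $W$. It then agrees on $D_4$, because $\pi(D_4)=\pi(W)$ in $G$ and $D_4=W$ in $\Gamma$. So the two maps coincide on $F$.

If $n\ge1$, then $R=\ker\pi$, so the image of $R$ in $\Gamma$ lies in $Z$. If $n=0$, the two additional elements of $\cR$ show that $\varphi$ kills the subgroup $K$ of Lemma \ref{closed}. By that lemma $\pi([F,R])\subset K$, so the image of $[F,R]$ in $\Gamma$ lies in $Z$. As $Z$ is central, in both cases $[F,[F,R]]\subset R_0$.

\medskip
\noindent{\bf Step 4: conclusion.}
Applying Lemma \ref{span} twice and then Step 3, we obtain
\[R=R_0[F,R]=R_0[F,[F,R]]=R_0.\]
Thus $\M(N_{g,n})$ has the presentation with generators $X_{m-1},D_{m-1}$ and relations (R1--R4).\hfill$\Box$

\begin{thebibliography}{99}
\bibitem{APY} T. Altun\"oz, M. Pamuk, O. Yildiz, Generating the mapping class group of a nonorientable surface by two elements or by three involutions, Bull. Braz. Math. Soc. 53 (2022), 1145--1156.
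\bibitem{AO} B. Aybak, H. Ozden, Generating the mapping class group of a nonorientable surface of genus $g\ge13$ by two elements, arXiv:2605.13372.
\bibitem{BKL} J. Birman, K. H. Ko, S. J. Lee, A new approach to the word and conjugacy problems in the braid groups, Adv. Math. 139 (1998), 322--353.
\bibitem{Br} K. S. Brown, Presentations for groups acting on simply-connected complexes, J. Pure Appl. Algebra 32 (1984), 1--10.
\bibitem{CR} C. M. Campbell, E. F. Robertson, A deficiency zero presentation for $SL(2,p)$, Bull. London Math. Soc. 12 (1980), 17--20.
\bibitem{GKKL} R. Guralnick, W. Kantor, M. Kassabov, A. Lubotzky, Presentations of finite simple groups: a quantitative approach, J. Amer. Math. Soc. 21 (2008), 711--774.
\bibitem{KO} R. Kobayashi, G. Omori, An infinite presentation for the mapping class group of a non-orientable surface with boundary, Osaka J. Math. 59 (2022), 269--314.
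\bibitem{K} M. Korkmaz, Generating the surface mapping class group by two elements, Trans. Amer. Math. Soc. 357 (2005), 3299--3310; arXiv:math/0309299.
\bibitem{NN} B. H. Neumann, H. Neumann, Embedding theorems for groups, J. London Math. Soc. 34 (1959), 465--479.
\bibitem{PS} L. Paris, B. Szepietowski, A presentation for the mapping class group of a nonorientable surface, Bull. Soc. Math. France 143 (2015), 503--566; arXiv:1308.5856.
\bibitem{RW1} O. Randal-Williams, The homology of the stable non-orientable mapping class group, Algebr. Geom. Topol. 8 (2008), 1811--1832.
\bibitem{RW2} O. Randal-Williams, Resolutions of moduli spaces and homological stability, J. Eur. Math. Soc. 18 (2016), 1--81.
\bibitem{RWW} O. Randal-Williams, N. Wahl, Homological stability for automorphism groups, Adv. Math. 318 (2017), 534--626; arXiv:1409.3541.
\bibitem{St1} M. Stukow, Commensurability of geometric subgroups of mapping class groups, Geom. Dedicata 143 (2009), 117--142.
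\bibitem{St2} M. Stukow, The twist subgroup of the mapping class group of a nonorientable surface, Osaka J. Math. 46 (2009), 717--738.
\bibitem{St3} M. Stukow, A finite presentation for the mapping class group of a nonorientable surface with Dehn twists and one crosscap slide as generators, J. Pure Appl. Algebra 218 (2014), 2226--2239.
\bibitem{Wahl} N. Wahl, Homological stability for the mapping class groups of non-orientable surfaces, Invent. Math. 171 (2008), 389--424.
\bibitem{Waj} B. Wajnryb, A simple presentation for the mapping class group of an orientable surface, Israel J. Math. 45 (1983), 157--174.
\end{thebibliography}
\end{document}
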